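\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Torus twists of Cappell--Shaneson matrices]{Torus twists of Cappell--Shaneson matrices:\\ a disproof of Gompf's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting along a torus preserves the diffeomorphism type of a 4-manifold when the twisting direction bounds a suitable $\pm1$-framed disk. Gompf conjectured that a family of such twists, together with conjugation, connects every Cappell--Shaneson matrix to a single one. This would imply that all Cappell--Shaneson homotopy 4-spheres are standard. We disprove the conjecture, showing that it fails for all but finitely many traces. There are at least $|n|^{2-\varepsilon}$ conjugacy classes of large trace $n$, and all but $O(|n|^{1+\varepsilon})$ of them are the unique simplest members of their equivalence classes. The twists in the conjecture have index 1, and the same conclusion holds if we allow all torus twists up to any fixed index.
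\end{abstract}
\maketitle

\section{Introduction}

Cutting a 4-manifold along a hypersurface and regluing by a twist on a torus can have two opposite effects. Gompf \cite{InfCork}, \cite{Diagrams} found torus twists on the boundaries of contractible manifolds whose powers produce infinitely many smooth structures. On the other hand, a twist does nothing if its direction bounds a disk with framing $\pm1$ in the appropriate position \cite[Theorem~4.1]{Diagrams}. This {\em fishtail} criterion shows that the meridian twists of some of his corks are trivial, and the question for other framings was left open in that paper (see also \cite{DMZ}). It is natural to ask how far arguments of this sort can reach.

The case of greatest interest is that of the homotopy 4-spheres of Cappell and Shaneson \cite{CS1}, \cite{CS2}, which have been potential counterexamples to the smooth Poincar\'e Conjecture since 1976. Each matrix $A\in\SL(3,\Z)$ with $\det(A-I)=1$ determines two of them, by surgery on the mapping torus of $A\co T^3\to T^3$. The two spheres of the simplest matrix $A_0$ were shown to be standard by Akbulut and Kirby \cite{AK} and Gompf \cite{Killing}. A family with one matrix for each trace was handled by Aitchison and Rubinstein \cite{AR} for one framing and by Akbulut \cite{A} for the other. Gompf \cite{More} then replaced the handle calculus by fishtail twists. He found moves that multiply $A$ by a torus twist without changing the resulting pair of manifolds, and conjectured that these moves and conjugation reduce every $A$ to $A_0$. The conjecture would imply that every Cappell--Shaneson sphere is standard. Kim and Yamada \cite{KY} verified it for all traces from $-64$ to $69$, and Iwaki \cite{I} added further traces and infinite families. We know of no earlier negative result.

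The present paper shows that the conjecture is false for almost every matrix. Let $\mu(A)$ denote the minimum of $|\det(v,Av,A^2v)|$ over nonzero $v\in\Z^3$. Our main theorem (Theorem~\ref{main}) provides a constant $C$ such that if $|\tr A|>C$ and $\mu(A)>C|\tr A|$, then every matrix equivalent to $A$ is either conjugate to it or has strictly larger absolute trace. We also show that as $|n|\to\infty$, the proportion of conjugacy classes of trace $n$ satisfying this hypothesis tends to 1. Thus, there are infinitely many equivalence classes, and the conjecture fails in every sufficiently large trace (Corollary~\ref{false}). The proof applies to more twists than Gompf used. Each twist on an incompressible torus that sends one Cappell--Shaneson matrix to another has an {\em index}, a positive integer, and his construction of a $\pm1$-framed disk requires index 1. Our results hold with all twists of index at most $G$ allowed, for any fixed $G$. Hence, the strategy cannot be rescued by extending his theorem to finitely many more indices.

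After describing the moves in Section~\ref{Twists}, we collect some facts about the relevant cubic orders in Section~\ref{Norms}. The main theorem is proved in Section~\ref{Lower}. It is easy to see that no single move lowers the trace of a matrix with $\mu(A)$ large. The difficulty is to exclude sequences of moves that first raise the trace, perhaps enormously, and then lower it by another route. Such a sequence has a peak, where the trace can be lowered in two different ways. We show that every peak lies in a set of exceptional matrices, and that moves lowering the trace cannot leave this set. Section~\ref{Count} counts the matrices to which the theorem applies. The general plan is that of peak reduction, as in the classical descent for the Markoff equation. The use of explicit units to bound norms in a family of cubic orders is also standard; see, for example, Lemmermeyer and Peth\H{o} \cite{LP}.

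\begin{remarks}
(a) We do not decide whether all Cappell--Shaneson spheres are standard. Inequivalent matrices may well give diffeomorphic manifolds. Our conclusion is that for most of these spheres, a proof of standardness must use something besides the moves considered here.

(b) Our constants are very large, and we do not exhibit a specific counterexample. It would be interesting to find the smallest one. We also leave open what happens when twists of all indices are allowed at once.
\end{remarks}

We write $L=\Z^3=H_1(T^3)$ throughout the paper, and call elements of $\Hom(L,\Z)$ {\em covectors}. Conjugation is by elements of $\GL(3,\Z)$. The signs $\pm$ in a formula are independent of each other.

\section{Torus twists}\label{Twists}

We begin by describing the moves without coordinates. A {\em Cappell--Shaneson matrix} is a matrix $A\in\SL(3,\Z)$ with $\det(A-I)=1$. (The matrices with $\det(A-I)=-1$ are the inverses of these, and give no new manifolds.) If $n=\tr A$, its characteristic polynomial is
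\[
f_n(x)=x^3-nx^2+(n-1)x-1.
\]
This is irreducible over $\Q$, since $f_n(\pm1)$ is odd. Thus, the integer
\[
F(v)=\det(v,Av,A^2v)
\]
is nonzero for every nonzero $v\in L$. We can write $\det(v,Av,x)=g(v)\phi_v(x)$, where $\phi_v$ is a primitive covector and $g(v)$ is a positive integer, the {\em index} of $v$. Equivalently, $g(v)$ is the index of the span of $v$ and $Av$ in $\ker\phi_v$. For primitive $v$, let
\[
\Delta_v(x)=x+\phi_v(x)(Av-v).
\]

Every incompressible torus in $T^3$ is isotopic to a linear one, whose first homology is the kernel of a primitive covector $\phi$. The powers of the twist on this torus parallel to a primitive class $y\in\ker\phi$ act on $L$ by $x\mapsto x+k\phi(x)y$, $k\in\Z$. In particular, $\Delta_v$ is a twist on a torus containing circles in the classes $v$ and $Av$, which have intersection number $\pm g(v)$ there.

\begin{lem}\label{move}
Let $\tau$ be a nonzero power of a torus twist as above. Then $A'=\tau A$ is a Cappell--Shaneson matrix if and only if $\tau=\Delta_v^k$ for some primitive $v$ and some $k$. In that case,
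\[
A'v=Av,\qquad (A')^2v=A^2v+(n'-n)(Av-v),
\]
where $n'=\tr A'=n+kF(v)/g(v)$.
\end{lem}

\begin{proof}
Write $\tau(x)=x+k\phi(x)y$. Since $A-I$ is invertible, $y=Av-v$ for a primitive $v$. The matrix $A'-I$ differs from $A-I$ by the rank 1 map $x\mapsto k\phi(Ax)y$, so
\[
\det(A'-I)=1+k\phi\bigl(A(A-I)^{-1}y\bigr)=1+k\phi(Av).
\]
Since $\phi(y)=0$, this equals 1 exactly when $\phi$ vanishes on both $v$ and $Av$, that is, $\phi=\pm\phi_v$. The remaining formulas follow from $\phi_v(A^2v)=F(v)/g(v)$.
\end{proof}

\begin{de}
Replacing $A$ by $\Delta_v^kA$ is a {\em move along $v$}, with {\em index} $g(v)$. For $G\ge1$, two Cappell--Shaneson matrices are {\em $G$-equivalent} if they are related by a sequence of conjugations and moves of index at most $G$.
\end{de}

By Lemma~\ref{move}, a move along $v$ does not change $F(v)$, $g(v)$ or $\Delta_v$. Thus, any two of the matrices $\Delta_v^kA$ are related by a single move along $v$. Note that $A\Delta_v^k$ is conjugate to $\Delta_v^kA$, and that if $P\in\GL(3,\Z)$ commutes with $A$, then the moves along $v$ and $Pv$ produce the same conjugacy classes.

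When $g(v)=1$, we can choose a basis for $L$ whose first and third vectors are $v$ and $Av$. Then $A$ is in the standard form of \cite{More}, and $\Delta_v^{\pm1}$ is the matrix $\Delta$ displayed below. Conversely, for a matrix in standard form, $\Delta^{\pm1}$ is the twist $\Delta_v$ of the first basis vector.
\[
\Delta=\begin{pmatrix}1&-1&0\\0&1&0\\0&1&1\end{pmatrix},\qquad
A_0=\begin{pmatrix}0&1&0\\0&1&1\\1&0&1\end{pmatrix}.
\]
Hence, 1-equivalence is the relation introduced in \cite{More} and called {\em Gompf equivalence} in \cite{KY}. Gompf proved that it preserves the pair of homotopy spheres up to diffeomorphism. His conjecture is that {\em every Cappell--Shaneson matrix is 1-equivalent to $A_0$}.

\section{Norm forms}\label{Norms}

Fix a Cappell--Shaneson matrix $A$ with trace $n$, and let $N=|n|$. Let $\theta$ be a root of $f_n$, let $K=\Q(\theta)$ and let $\cO=\Z[\theta]$. We make $L$ into an $\cO$-module by letting $\theta$ act as $A$, so that $L\otimes\Q$ is a 1-dimensional vector space over $K$. Let $\lambda\co K\to\Q$ extract the coefficient of $\theta^2$ in the basis $1,\theta,\theta^2$. Then for $\xi\in K$,
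\[
F(\xi v)=\Nm(\xi)F(v),\qquad \det(v,Av,\xi v)=\lambda(\xi)F(v).
\]
For a covector $\psi$, let $F^*(\psi)=\det(\psi,\psi A,\psi A^2)$. Let $\mu(A)$ and $\mu^*(A)$ be the minima of $|F|$ and $|F^*|$ on nonzero vectors and covectors, respectively. These are conjugacy invariants, and $\mu^*(A)=\mu(A^T)$.

The three elements
\[
e_1=1,\qquad e_2=\theta,\qquad e_3=\theta-1
\]
are units of $\cO$ with norm 1. Let $U$ be the group generated by these and $-1$. We call an element $\ell=w\theta-u$ with $u,w\in\Z$ {\em linear}, and assign it the three {\em coordinates}
\[
c_1(\ell)=w,\qquad c_2(\ell)=u,\qquad c_3(\ell)=u-w.
\]
For $p\ne q$ we have
\begin{equation}\label{basis}
\ell=\pm c_q(\ell)e_p\pm c_p(\ell)e_q,\qquad \lambda(e_p)=0,\qquad\lambda(e_p^2/e_q)=1.
\end{equation}
(For the last equation, note that $1/\theta$ and $1/(\theta-1)$ are monic quadratic polynomials in $\theta$, since $f_n(0)=f_n(1)=-1$.) Expanding $w^3f_n(u/w)$ gives
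\begin{equation}\label{norm}
-\Nm(\ell)=(u^3-uw^2-w^3)-n\,c_1(\ell)c_2(\ell)c_3(\ell).
\end{equation}

\begin{lem}\label{iota}
For each nonzero covector $\psi$, there is a unique $\cO$-linear map $\iota\co L\to\cO$ with $\lambda\circ\iota=\psi$. It is injective, its image has index $|F^*(\psi)|$, and
\[
|\Nm\iota(v)|=|F^*(\psi)F(v)|.
\]
Furthermore, $\mu^*(A)\le\mu(A)^2$ and $\mu(A)\le\mu^*(A)^2$.
\end{lem}

\begin{proof}
The pairing $\lambda(\eta\eta')$ on $\cO$ is unimodular, since its matrix in the basis $1,\theta,\theta^2$ is antitriangular with 1's on the antidiagonal. Thus, we can (and must) define $\iota(v)$ by requiring $\lambda(\eta\,\iota(v))=\psi(\eta v)$ for all $\eta\in\cO$. Using the dual basis for $\cO$, the matrix of $\iota$ has rows $\psi,\psi A,\psi A^2$, which gives the index. The norm formula follows, since $\cO v$ has index $|F(v)|$ in $L$ and its image has index $|\Nm\iota(v)|$ in $\cO$. For $\psi=\det(v,Av,\cdot)$ we have $\iota(v)=F(v)$, so $|F^*(\psi)|=F(v)^2$. This proves the first inequality, and transposing $A$ gives the second.
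\end{proof}

We will apply this lemma to the covector annihilating two given vectors.

\begin{lem}\label{two}
Let $v$ and $v'=\xi v$ be nonzero vectors with $\xi\notin\Q$, and let $d=F(v)$ and $d'=F(v')$. Let $\iota$ be associated to $\psi=\det(v,v',\cdot)$. Then $\ell=\iota(v)$ and $\ell'=\iota(v')=\xi\ell$ are linear, and for $p\ne q$,
\begin{gather*}
c_p(\ell)=\pm d\,\lambda(e_p\xi),\qquad c_p(\ell')=\pm d'\lambda(e_p/\xi),\\
|F^*(\psi)|=|c_p(\ell)c_q(\ell')-c_q(\ell)c_p(\ell')|.
\end{gather*}
\end{lem}

\begin{proof}
Both elements are linear because $\psi(v)=\psi(v')=0$. By \eqref{basis},
\[
\pm c_p(\ell)=\lambda(\ell e_q/e_p)=\det(v,v',(e_q/e_p)v)=\det(e_pv,e_pv',e_qv).
\]
Since $e_pv$ and $e_qv$ span the same lattice as $v$ and $Av$, this is $\pm\det(v,Av,e_pv')=\pm d\,\lambda(e_p\xi)$. The formula for $\ell'$ is symmetrical. Let $D$ denote the right side of the last equation, which is the index of the span of $\ell$ and $\ell'$ among linear elements. Computing determinants in $\cO$ with the basis $1,\theta,\theta^2$, we have
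\[
|F^*(\psi)\psi(x)|=|\det(\ell,\ell',\iota(x))|=D\,|\lambda(\iota(x))|=D\,|\psi(x)|
\]
for all $x\in L$, so $|F^*(\psi)|=D$.
\end{proof}

So far, everything holds for all $n$. When $N$ is large, $f_n$ has three real roots
\[
\theta^{(1)}=n+O(1),\qquad \theta^{(2)}=\frac1n+O(N^{-2}),\qquad\theta^{(3)}=1-\frac1n+O(N^{-2}).
\]
Write $\xi^{(i)}$ for the corresponding conjugates of $\xi\in K$. For $\{p,q,r\}=\{1,2,3\}$, the conjugates of the unit $e_p/e_q$ satisfy
\begin{equation}\label{units}
|(e_p/e_q)^{(p)}|\le \frac2N,\qquad |(e_p/e_q)^{(q)}|\le2N,\qquad |(e_p/e_q)^{(r)}|=1+O(N^{-1}).
\end{equation}
Let $\med\xi$ be the median of the three numbers $|\xi^{(i)}|$. We call a nonzero $\xi$ {\em balanced} if the largest of these numbers is at most $4N$ times the smallest. The inverse of a balanced element is balanced.

\begin{lem}\label{balance}
The following hold when $N$ is sufficiently large.
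\begin{itemize}
\item[(a)] Every nonzero $\xi\in K$ becomes balanced after multiplication by some element of $U$.
\item[(b)] If $\xi$ is balanced and $|\xi^{(i)}|$ is largest for $i=p$, then $|\lambda(e_p\xi)|\le12(\med\xi)/N$.
\item[(c)] If $\eta\in\cO-\Z$ is balanced, then $|\Nm\eta|\ge N/64$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), note that $U\xi$ lies in a lattice, so we can assume $\xi$ minimizes $\sum|\xi^{(i)}|$ in its orbit. Suppose its largest and smallest conjugates satisfy $|\xi^{(p)}|>4N|\xi^{(q)}|$. By \eqref{units}, multiplying by $e_p/e_q$ changes the sum to at most $(\frac12+O(N^{-1}))|\xi^{(p)}|+|\xi^{(r)}|$, contradicting minimality.

For (b), use Euler's formula $\lambda(\xi)=\sum\xi^{(i)}/f_n'(\theta^{(i)})$. The three denominators are asymptotic to $n^2$, $n$ and $-n$. It follows that $|e_p^{(i)}/f_n'(\theta^{(i)})|$ is at most $2/N^2$ for $i=p$ and at most $2/N$ otherwise. Since $|\xi^{(p)}|\le4N\med\xi$, the three terms of $\lambda(e_p\xi)$ contribute at most $(8+2+2)(\med\xi)/N$.

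For (c), the span of $1,\eta,\eta^2$ has finite index in $\cO$, equal to
\[
\prod_{i<j}|\eta^{(i)}-\eta^{(j)}|\Big/\prod_{i<j}|\theta^{(i)}-\theta^{(j)}|.
\]
The denominator is at least $N^2/2$. The numerator is at most $8(\max|\eta^{(i)}|)^2\med\eta\le32N|\Nm\eta|$. The index is at least 1, so the result follows.
\end{proof}

\section{Twists that lower the trace}\label{Lower}

Fix $G\ge1$, and let $B=10^9G^2$. We call a primitive vector $v$ {\em short} if $g(v)\le G$ and $|F(v)|\le2GN$. By Lemma~\ref{move}, a nontrivial move of index at most $G$ that does not increase $|\tr A|$ must be along a short vector. We will see that two essentially different short vectors usually satisfy the following relation. Its advantage over shortness is that it makes no reference to the size of the trace.

\begin{de}\label{coupled}
Nonzero vectors $v,v'\in L$ are {\em coupled} if, possibly after multiplying $v'$ by an element of $U$, there are indices $p\ne q$ for which the integers
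\[
a=\det(v,Av,e_pv'),\qquad b=\det(v',Av',e_qv)
\]
satisfy $0<|ab|\le B$.
\end{de}

The relation is symmetric and only depends on the $U$-orbits of the two vectors. Since $g(v)$ divides $a$, a vector in a coupled pair has index at most $B$. If an integer multiple of $v$ is coupled to $v'$, then so is $v$. When $v'=\xi v$, we can rewrite the two integers as
\begin{equation}\label{ab}
a=F(v)\lambda(e_p\xi),\qquad b=F(v')\lambda(e_q/\xi).
\end{equation}

\begin{prop}\label{transport}
Suppose a primitive vector $v$ belongs to a coupled pair for $A$. Then every matrix obtained from $A$ by a move along $v$ has a coupled pair.
\end{prop}

\begin{proof}
Setting $x=e_pv'$ in the definition, we see that $v$ belongs to a coupled pair exactly when $0<|ab|\le B$ for
\[
a=\det(v,Av,x),\qquad b=\det(x,Ax,\epsilon v),
\]
with some $x\in L$ and $\epsilon=e_pe_q\in\{\theta-1,\ \theta(\theta-1),\ \theta\}$. We reproduce the same $a$ and $b$ for one of the conjugate matrices $A'=\Delta_v^kA$ and $A''=A\Delta_v^k$. Both of these send $v$ to $Av$. Let $y=Av-v$ and $t=k\phi_v(x)$.

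If $\epsilon=\theta-1$, use $A'$ and the same $x$. Then $\epsilon v=y$ for both $A$ and $A'$, and $A'x-Ax$ is a multiple of $y$. If $\epsilon=\theta(\theta-1)$, use $A''$ and the same $x$. Then $\epsilon v=Ay$ for both matrices, and $A''x-Ax=tAy$. If $\epsilon=\theta$, use $A''$ and replace $x$ by $x''=x-tAv$. Then $\epsilon v=Av$ for both matrices, and
\[
A''x''=A(x-tAv+ty)=Ax-tAv.
\]
In each case, neither determinant changes.
\end{proof}

Next, we show that a coupled pair forces one of the norm forms to take a small value. The square root below will allow us to use the same $B$ at every stage of a sequence of moves.

\begin{prop}\label{small}
There is a constant $B_1\ge B^8$, depending only on $B$, with the following property. If $N\ge B$ and $v,v'$ are coupled, then either $\mu^*(A)\le B_1$ or
\[
\min\{|F(v)|,|F(v')|\}\le52\sqrt B\,N.
\]
\end{prop}

\begin{proof}
Normalize $v'=\xi v$ as in Definition~\ref{coupled}. Then $\xi\notin\Q$, since $a\ne0$. In the notation of Lemma~\ref{two}, we have $c_p(\ell)=\pm a$ and $c_q(\ell')=\pm b$. Let
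\[
j=|c_q(\ell)|,\qquad j'=|c_p(\ell')|,\qquad m=|F^*(\psi)|,
\]
so that $0<m=|jj'\pm ab|$. By symmetry, we can assume $j\le j'$. If $jj'\le2B^4$, then $m\le3B^4\le B^8$ and we are done. Thus, we assume $jj'>2B^4$, so that $m\ge jj'/2$. The coordinates of $\ell$ are bounded by $S=j+|a|$, so Lemma~\ref{iota} and \eqref{norm} give
\begin{equation}\label{dbound}
|d|=\frac{|\Nm\ell|}{m}\le\frac{2(3S^3+N|a|jS)}{jj'}.
\end{equation}
There is a symmetrical bound for $d'$. If $j\le N$, then $S^2\le4N|a|j$, and similarly for $j'$. Hence,
\begin{equation}\label{dbound2}
|d|\le\frac{26N|a|(j+|a|)}{j'}\ \text{ if }j\le N,\qquad
|d'|\le\frac{26N|b|(j'+|b|)}{j}\ \text{ if }j'\le N.
\end{equation}

If $j\le N$ and $j'\ge B^2j$, then \eqref{dbound2} gives $|d|\le52N$. If $j'\le N$ and $j'<B^2j$, then $B^2j^2>2B^4$, so $j'\ge j>B$. Multiplying the inequalities \eqref{dbound2} then gives $|dd'|\le52^2N^2|ab|$. Either way, we obtain the second conclusion.

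In the remaining cases, $j'\ge j\ge N/B^2$. Now \eqref{dbound} gives $|d|=O(j^2/j')$ and similarly $|d'|=O(j'^2/j)$, with constants depending only on $B$. Thus, $|dd'|=O(jj')$. We apply Lemma~\ref{two} a second time, to the vectors $v$ and $(e_p/e_q)v'$. These realize the same integers $a,b$ in \eqref{ab}, with $p$ and $q$ interchanged. We obtain a nonzero covector $\tilde\psi$ with $|F^*(\tilde\psi)|=|\tilde\jmath\tilde\jmath'\pm ab|$, where
\[
\tilde\jmath=|d\,\lambda(\xi e_p^2/e_q)|,\qquad \tilde\jmath'=|d'\lambda(\xi^{-1}e_q^2/e_p)|.
\]
By \eqref{basis}, the equation $\ell\xi=\ell'$ has the form
\[
(\pm je_p\pm ae_q)\xi=\pm be_p\pm j'e_q.
\]
Multiplying by $de_p/e_q$ and applying $\lambda$, we obtain $\pm j\tilde\jmath\pm a^2=\pm bd$. Thus, $j\tilde\jmath\le2B^2|d|$, and symmetrically $j'\tilde\jmath'\le2B^2|d'|$. It follows that $\tilde\jmath\tilde\jmath'\le4B^4|dd'|/(jj')=O(1)$. Hence, $|F^*(\tilde\psi)|$ is bounded in terms of $B$, as required.
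\end{proof}

We now fix $B_1$, and call $A$ {\em degenerate} if $\mu^*(A)\le B_1$. The next lemma is our source of coupled pairs.

\begin{lem}\label{pair}
Suppose $N$ is sufficiently large and $A$ is not degenerate. Let $v$ be short, and let $v'$ be a nonzero vector with $g(v')\le B$ and $|F(v')|\le52\sqrt B\,N$. Then either $v$ and $v'$ are coupled, or some vector in $Uv'$ is an integer multiple of $v$.
\end{lem}

\begin{proof}
Write $v'=\xi v$, $d=F(v)$ and $d'=F(v')$. After multiplying $v'$ by an element of $U$, we can assume $\xi$ is balanced. If $\xi\in\Q$, then it is an integer, since $v$ is primitive. Thus, we assume $\xi\notin\Q$. Choose $p\ne q$ so that $|\xi^{(i)}|$ is largest for $i=p$ and smallest for $i=q$. Applying Lemma~\ref{balance}(b) to $\xi$ and $1/\xi$, whose medians are reciprocal, we see that the integers \eqref{ab} satisfy
\[
|ab|\le\frac{144\,|dd'|}{N^2}\le144\cdot104\,G\sqrt B\le B.
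\]
It remains to show that $ab\ne0$. If $a=0$, then $e_pv'\in\ker\phi_v$, so $g(v)e_pv'$ lies in the span of $v$ and $Av$. Thus, $g(v)\xi$ is a balanced element of $\cO-\Z$. Lemma~\ref{balance}(c) gives $B^3|d'/d|\ge N/64$, so $|d|\le64\cdot52B^{7/2}\le B^4$. If $b=0$, the symmetrical argument gives $|d'|\le128GB^3\le B^4$. In either case, $\mu^*(A)\le\mu(A)^2\le B^8\le B_1$, contrary to hypothesis.
\end{proof}

Degenerate matrices must be treated separately:

\begin{lem}\label{degenerate}
Suppose $N$ is sufficiently large and $A$ is degenerate. If $A'$ is obtained by a move along a short vector $v$, and $|\tr A'|\le N$, then $A'$ is degenerate.
\end{lem}

\begin{proof}
Let $d=F(v)$ and $n'=\tr A'$. Choose a nonzero covector $\psi$ with $m=|F^*(\psi)|\le B_1$. After composing $\psi$ with an element of $U$, we can assume $\alpha=\iota(v)$ is balanced. Since $|\Nm\alpha|=m|d|\le2GB_1N$, we have
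\[
(\med\alpha)^3\le4N|\Nm\alpha|=O(N^2).
\]
(In this proof, constants depend only on $G$.) Let $\alpha^{(p)}$ be the largest conjugate. By Lemma~\ref{balance}(b), the integer $\lambda(e_p\alpha)$ is $O(N^{-1/3})$, so it vanishes. Thus, $\ell=e_p\alpha=w\theta-u$ is linear.

Let $H=\max|c_i(\ell)|$. For $i\ne p$, \eqref{basis} gives $\alpha=\pm c_i(\ell)\pm c_p(\ell)e_i/e_p$. Taking the $i$th conjugate and using \eqref{units}, we obtain $|c_i(\ell)|\le\med\alpha+2H/N$. The third coordinate is the sum or difference of these two, so $H\le3\med\alpha=O(N^{2/3})$.

Replace $\psi$ by $\psi\circ e_p$, so that $\iota(v)=\ell$. This means that $\psi$ takes the values $0$, $w$ and $wn-u$ on $v$, $Av$ and $A^2v$. By Lemma~\ref{move}, it takes the values $0$, $w$ and $wn'-u$ on $v$, $A'v$ and $(A')^2v$. Thus, the linear element associated to $\psi$ and $v$ by the matrix $A'$ has the same coordinates as $\ell$. Let $m'$ be the value of $|F^*(\psi)|$ for $A'$. Since $F(v)$ is unchanged by the move, Lemma~\ref{iota} and \eqref{norm} give
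\[
m|d|=|R-n\Pi|,\qquad m'|d|=|R-n'\Pi|,
\]
where $R=u^3-uw^2-w^3$ and $\Pi=uw(u-w)$. If $\Pi=0$, then $m'=m$. Otherwise, $|\Pi|\ge H^2/2$, so $|R|\le3H^3\le6H|\Pi|=O(N^{2/3}|\Pi|)$. For large $N$ it follows that $|d|\ge N|\Pi|/(2B_1)>2|R|$. Then
\[
m'|d|\le|R|+N|\Pi|\le m|d|+2|R|<(m+1)|d|,
\]
so $m'\le m\le B_1$.
\end{proof}

Fix $N_0\ge B$ so that the last two lemmas hold whenever $N>N_0$.

\begin{de}
A Cappell--Shaneson matrix is {\em exceptional} if its absolute trace is at most $N_0$, or it is degenerate, or it has a coupled pair.
\end{de}

\begin{prop}\label{peak}
{\rm(a)} If $A$ is not exceptional, then its short vectors form at most one $U$-orbit.

{\rm(b)} If $A$ is exceptional, and $A'$ is obtained from it by a move of index at most $G$ with $|\tr A'|\le|\tr A|$, then $A'$ is exceptional.
\end{prop}

\begin{proof}
Part (a) follows from Lemma~\ref{pair}, applied to two short vectors. They are not coupled and are both primitive, so they lie in the same orbit.

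For (b), we can assume that $N>N_0$ and that the move is nontrivial, so is along a short vector $v$. If $A$ is degenerate, apply Lemma~\ref{degenerate}. Otherwise, $A$ has a coupled pair $v',v''$. By Proposition~\ref{small}, we can label these so that $|F(v')|\le52\sqrt B\,N$. Since $g(v')\le B$, Lemma~\ref{pair} applies to $v$ and $v'$. Either $v$ is coupled to $v'$, or some vector in $Uv'$ is an integer multiple of $v$, and then $v$ is coupled to $v''$. In both cases, $A'$ has a coupled pair by Proposition~\ref{transport}.
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{main}
For each $G\ge1$ there is a constant $C$ with the following property. Let $A$ be a Cappell--Shaneson matrix with
\[
|\tr A|>C\qquad\text{and}\qquad\mu(A)>C|\tr A|.
\]
If $A'$ is $G$-equivalent to $A$ but not conjugate to it, then $|\tr A'|>|\tr A|$.
\end{thm}

\begin{proof}
Let $C=\max\{N_0,B_1^2\}$, which exceeds both $2G$ and $52\sqrt B$. Then $A$ has no short vector. It is not degenerate, since that would imply $\mu(A)\le B_1^2$ by Lemma~\ref{iota}. It has no coupled pair, by Proposition~\ref{small}. Thus, $A$ is not exceptional.

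Choose a shortest sequence of conjugacy classes $A=A^{(0)},A^{(1)},\dots,A^{(r)}=A'$ in which consecutive terms are related by a move of index at most $G$. Let $N_i=|\tr A^{(i)}|$ for $i\ge1$, and write $N_{i-1}=N$ when $i=1$. We show inductively that for $i\ge1$, the matrix $A^{(i)}$ is not exceptional and $N_i>N_{i-1}$. Note that the first assertion follows from the second whenever $A^{(i-1)}$ is not exceptional, by Proposition~\ref{peak}(b) applied to the move from $A^{(i)}$ to $A^{(i-1)}$.

We have $N_1>N$ because $A$ has no short vector. Now suppose the claim holds for some $i<r$, but that $N_{i+1}\le N_i$. Then $A^{(i-1)}$ and $A^{(i+1)}$ are both obtained from $A^{(i)}$ by moves along short vectors. By Proposition~\ref{peak}(a), these vectors lie in the same $U$-orbit. Since $U$ acts by matrices commuting with $A^{(i)}$, we can take them to be the same vector. But then the classes $A^{(i-1)}$ and $A^{(i+1)}$ are equal or related by a single move of the same index, so the sequence can be shortened. This contradiction completes the induction, and $N_r>N$ as required.
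\end{proof}

We call a matrix satisfying the hypotheses of the theorem {\em reduced} (for the given $G$). Applying the theorem in both directions, we obtain:

\begin{cor}\label{distinct}
Two reduced matrices are $G$-equivalent only if they are conjugate. No reduced matrix is $G$-equivalent to $A_0$. \qed
\end{cor}

\section{Counting conjugacy classes}\label{Count}

It remains to see that reduced matrices exist. We show that almost all matrices of a given large trace are reduced. By the correspondence of Latimer and MacDuffee \cite{LM}, whose use in this setting goes back to \cite{AR}, the conjugacy classes of trace $n$ correspond bijectively to the isomorphism classes of nonzero ideals of $\cO$. We continue to write $N=|n|$.

\begin{prop}\label{few}
For each $\varepsilon>0$, the number of conjugacy classes of trace $n$ with $\mu(A)\le X$ is $O(X^{1+\varepsilon})$, with a constant depending only on $\varepsilon$.
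\end{prop}

\begin{proof}
If $\mu(A)\le X$, then Lemma~\ref{iota}, applied to $A^T$, identifies the module of $A^T$ with an ideal $J\subset\cO$ of index at most $X$. This ideal determines the conjugacy class of $A$. We can assume that $J$ is not divisible by any integer greater than 1, and it suffices to count such ideals.

Choose a $\Z$-basis $h_0,h_1,h_2$ of $J$, where $h_i$ is a polynomial in $\theta$ of degree $i$ with leading coefficient $a_i>0$. Since $\theta h_{i-1}\in J$, we see that $a_i$ divides $a_{i-1}$. The element $(a_{i-1}/a_i)h_i-\theta h_{i-1}$ of $J$ has degree less than $i$, so by induction, $a_i$ divides every coefficient of $h_i$. In particular, $a_2$ divides $J$, so $a_2=1$. Thus, the basis has the form
\[
es,\qquad e(\theta-c),\qquad h(\theta),
\]
where $e,s$ are positive integers with $e^2s\le X$, the integer $c$ satisfies $0\le c<s$, and $h$ is a monic quadratic. Since $eh(c)\equiv eh(\theta)$ modulo $e(\theta-c)\cO$, we have $eh(c)\in J$, so $s$ divides $h(c)$. Dividing $f_n$ by $h$, write $f_n(x)=(x-r)h(x)+z(x)$ with $\deg z\le1$. Then $z(\theta)\in J$, so $z$ is an integer combination of $es$ and $e(x-c)$. It follows that $c$ is a root of $f_n$ modulo $s$, that $r$ is a root modulo $e$, and that $h$ is determined modulo $e$ by the residue of $r$. Given $e,s,c$, the ideal is determined by $h$ modulo $e$ together with $h(c)$ modulo $es$, and there are at most $e$ choices of the latter. If $\rho(t)$ denotes the number of roots of $f_n$ modulo $t$, the number of ideals is therefore at most
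\begin{equation}\label{sum}
\sum_{e^2s\le X}e\,\rho(e)\rho(s).
\end{equation}

The function $\rho$ is multiplicative. If $p$ is prime and $p^k$ divides $f_n(c)$, then $c$ differs from one of the three roots of $f_n$ in $\overline\Q_p$ by an element of valuation at least $k/3$. That root determines $c$ modulo $p^{\lceil k/3\rceil}$, so $\rho(p^k)\le3p^{k-\lceil k/3\rceil}$. Hence,
\[
\sum_{t\ge1}\frac{\rho(t)}{t^{1+\varepsilon}}\le\prod_p\Bigl(1+3p^{-\varepsilon}\sum_{k\ge1}p^{-\lceil k/3\rceil}\Bigr)\le\prod_p(1+18p^{-1-\varepsilon})=Z,
\]
where $Z$ is finite and independent of $n$. The sum \eqref{sum} is then at most
\[
\sum_e e\,\rho(e)\,Z\,(X/e^2)^{1+\varepsilon}\le Z^2X^{1+\varepsilon}.\qedhere
\]
\end{proof}

\begin{prop}\label{many}
For each $\varepsilon>0$ and all sufficiently large $N$, there are at least $N^{2-\varepsilon}$ conjugacy classes of trace $n$.
\end{prop}

\begin{proof}
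It suffices to count invertible ideal classes. Let $\cO_K$ be the maximal order, with discriminant $D_K$, class number $h_K$ and regulator $R_K$. Let $\mathfrak f$ be the conductor of $\cO$ and let $\nu=[\cO_K:\cO]$. By \cite[Theorem~I.12.12]{Neu},
\[
|\Pic\cO|=\frac{h_K}{[\cO_K^\times:\cO^\times]}\cdot\frac{|(\cO_K/\mathfrak f)^\times|}{|(\cO/\mathfrak f)^\times|}.
\]
Fix $\delta>0$, and let $\gg$ denote an inequality up to a positive factor depending only on $\delta$. Since $\nu\in\mathfrak f$, the second fraction is at least $\nu\prod_{p\mid\nu}(1-1/p)^3\gg\nu^{1-2\delta}$. Our estimates of the roots show that $U\subset\cO^\times$ has rank 2 and regulator asymptotic to $\log^2N$. Thus, $[\cO_K^\times:\cO^\times]\le2(\log^2N)/R_K$ for large $N$. The Brauer--Siegel Theorem for fields of fixed degree \cite{Br} gives $h_KR_K\gg|D_K|^{1/2-\delta}$. Finally, $\nu^2D_K$ is the discriminant of $f_n$, which is asymptotic to $N^4$. Altogether,
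\[
|\Pic\cO|\gg\frac{(\nu^2|D_K|)^{1/2-\delta}}{\log^2N}\gg\frac{N^{2-4\delta}}{\log^2N},
\]
and the result follows by taking $\delta<\varepsilon/4$.
\end{proof}

\begin{cor}\label{false}
Fix $G\ge1$ and $0<\varepsilon<1$, and let $|n|$ be sufficiently large.
\begin{itemize}
\item[(a)] There are at least $|n|^{2-\varepsilon}$ Cappell--Shaneson matrices of trace $n$ such that no two of them are $G$-equivalent, and none is $G$-equivalent to $A_0$.
\item[(b)] Among the conjugacy classes of trace $n$, the proportion that are $G$-equivalent to a matrix of smaller absolute trace is at most $|n|^{-1+\varepsilon}$.
\end{itemize}
In particular, Gompf's conjecture fails for all but finitely many traces.
\end{cor}

\begin{proof}
Apply the two propositions with $\varepsilon/3$ in place of $\varepsilon$, and with $X=CN$. There are at least $N^{2-\varepsilon/3}$ classes of trace $n$, and only $O(N^{1+\varepsilon/3})$ of them fail to be reduced. Part (a) now follows from Corollary~\ref{distinct}, and (b) from Theorem~\ref{main}. The last sentence is the case $G=1$.
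\end{proof}

\end{document}
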